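\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\pb}{\bar p}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hardy space estimates for multipliers]
{A short proof of sharp Hardy space estimates for multipliers, and their failure on $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos and Park stated a sharp H\"ormander multiplier theorem on $H^p(\rn)$, $0<p<\infty$, with smoothness measured in a Lorentz-Sobolev space. We give a short proof for every $p\neq1$, under the same hypotheses. For $p>1$ it replaces the interpolation argument of Grafakos and Slav\'ikov\'a by the Hausdorff-Young inequality on cubes, and for $p<1$ it uses one stopping time. We show that the remaining case $p=1$ is false, whatever the second Lorentz index, and that it becomes true when the first index is increased. The bump functions in the counterexample also give a short proof that both indices are optimal.
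\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write $\mathscr S(\rn)$ for the Schwartz class, $\wh f(\xi):=\int_{\rn}f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ for the Fourier transform, and $f^\vee$ for its inverse. A bounded function $\sigma$ acts on $L^2(\rn)$ through $T_\sigma f:=(\sigma\wh f\,)^\vee$. Fix $\Psi\in\mathscr S(\rn)$ with $\wh\Psi$ supported in $\{1/2<|\xi|<2\}$ and $\sum_{j\in\zz}\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$, and put
\[
\sigma_j:=\sigma(2^j\cdot)\wh\Psi,\qquad j\in\zz .
\]
Refining a theorem of Mikhlin \cite{Mik}, H\"ormander \cite{Ho} showed that $T_\sigma$ is bounded on $L^p$, $1<p<\infty$, if the $\sigma_j$ are bounded in the Sobolev space $L^2_s$ for some $s>n/2$. Calder\'on and Torchinsky \cite{Ca_To} treated the Hardy spaces $H^p$, $0<p\le1$, when $s>n/p-n/2$, and also $L^p$ under less smoothness. Endpoint versions with Herz or Besov conditions are due to Baernstein and Sawyer \cite{Ba_Sa}, Seeger \cite{Se1,Se2}, and Park \cite{Park}.

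The conditions studied here involve Lorentz spaces. Let $h^*$ be the decreasing rearrangement of $|h|$. For $0<r<\infty$, $0<q\le\infty$, and $s>0$, set
\[
\Vert h\Vert_{L^{r,q}}:=\big\Vert \rho^{1/r}h^*(\rho)\big\Vert_{L^q((0,\infty),d\rho/\rho)},\qquad
\Vert m\Vert_{L^{r,q}_s}:=\big\Vert (I-\Delta)^{s/2}m\big\Vert_{L^{r,q}},
\]
where $(I-\Delta)^{s/2}$ is the multiplier operator with symbol $(1+4\pi^2|\cdot|^2)^{s/2}$. Grafakos and Slav\'ikov\'a obtained the following result.

\begin{theoremA}[\cite{Gr_Sl}]
If $1<p<\infty$ and $|n/p-n/2|<s<n$, then
\[
\Vert T_\sigma\Vert_{L^p\to L^p}\lesssim\sup_{j\in\zz}\Vert\sigma_j\Vert_{L^{n/s,1}_s}.
\]
\end{theoremA}

For a function $\Phi$ we write $\Phi_j:=2^{jn}\Phi(2^j\cdot)$. The space $H^p$ carries the quasi-norm $\Vert\sup_j|\Phi_j*f|\Vert_{L^p}$, where $\Phi\in\mathscr S(\rn)$ has integral one and $\wh\Phi$ is supported in $\{|\xi|\le2\}$. It equals $L^p$ when $p>1$. We use the indices
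\[
\pb:=\min(1,p),\qquad \tau=\tau^{(s,p)}:=\frac{n}{s-(n/\pb-n)}.
\]
Grafakos and Park \cite[Theorem 1.1]{Gr_Pa} stated the next theorem for all $0<p<\infty$. Our main purpose is to give a short proof of it for $p\ne1$.

\begin{theorem}\label{main}
Let $0<p<\infty$, $p\neq1$, and $|n/p-n/2|<s<n/\pb$. There is a constant $C=C(n,p,s,\Psi)$ such that
\begin{equation}\label{mainest}
\Vert T_\sigma f\Vert_{H^p}\le C\sup_{j\in\zz}\Vert\sigma_j\Vert_{L^{\tau,\pb}_s}\,\Vert f\Vert_{H^p}
\end{equation}
for all $f$ in the dense subspace $H^p\cap L^2$ of $H^p$.
\end{theorem}

The value $p=1$ has to be left out, because \eqref{mainest} is false there. The next theorem shows this and gives the correct statement.

\begin{theorem}\label{hone}
Let $n/2<s<n$ and $0<q\le\infty$.
\begin{enumerate}
\item There is a bounded smooth function $\sigma$ with $\sup_j\Vert\sigma_j\Vert_{L^{n/s,q}_s}<\infty$ such that $T_\sigma$ is not bounded from $H^1$ to $L^1$. In particular, $T_\sigma$ is not bounded on $H^1$.
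\item If $n/s<r<2$, then $\Vert T_\sigma\Vert_{H^1\to H^1}\lesssim\sup_j\Vert\sigma_j\Vert_{L^{r,q}_s}$ for every bounded $\sigma$.
\end{enumerate}
\end{theorem}

The second part is the Calder\'on-Torchinsky theorem up to a Sobolev embedding; our argument gives it with no extra work. Negative results like the first part are known for Herz conditions, see \cite{Ba_Sa} and \cite[Theorem 3.4]{Park}. We know of no earlier record of the failure under the Lorentz-Sobolev condition.

\begin{remark}
The step of \cite{Gr_Pa} that breaks down is Lemma 2.4 there, which is applied in the form
\[
\Big\Vert\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\Vert_{L^{u,p}}\lesssim\Big(\sum_k\Vert h_k\Vert_{L^{u,p}}^2\Big)^{1/2},\qquad p\le1,\quad u>2 .
\]
If $h_k=2^{-k/u}\chi_{E_k}$, $1\le k\le N$, with disjoint sets of measure $|E_k|=2^k$, then the two sides are comparable to $N^{1/p}$ and $N^{1/2}$. A weaker conclusion does survive at $p=1$: by Lemma \ref{embedding} below, the hypothesis implies the Besov condition in Seeger's $H^1\to L^{1,2}$ estimate \cite{Se1,Se2}.
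\end{remark}

\begin{remark}
We compare our proof with the earlier ones. In \cite{Gr_Sl}, the case $s>n/2$ of Theorem A comes from a pointwise maximal estimate. Smaller $s$ is then reached by complex interpolation, with an analytic family built from measure preserving maps. For $p<1$, the proof in \cite{Gr_Pa} combines $H^p$ atoms with several convolution and product inequalities in Lorentz spaces. It is noted there that one may instead combine the theorem of \cite{Ba_Sa} with an embedding of Seeger and Trebels \cite{Se_Tr}, who also use their embeddings to compare Theorem A with Seeger's endpoint results.

We assume none of these results. We cut the kernel of each $\sigma_j$ into compactly supported pieces, and Lorentz spaces appear only in Lemma \ref{embedding}, which measures these pieces. For $p>1$, estimating $\langle T_\sigma f,g\rangle$ with a maximal function on \emph{both} $f$ and $g$ gives all admissible $p$ and $s$ at once, with no interpolation. For $p<1$ we cut the Littlewood-Paley pieces of $f$ by characteristic functions, so there are no moment conditions, no Schwartz tails, and no regularization of $\sigma$.

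The individual devices have earlier sources. Lemma \ref{embedding} is a special case of \cite[Theorem 1.2]{Se_Tr}. Localization to cubes of the size of the kernel goes back to Fefferman and Stein, see \cite{Fe}. Bilinear forms in local $L^u$ and $L^v$ averages are the language of sparse domination, which Beltran, Roos, and Seeger \cite{BRS1,BRS2} apply to multipliers under Besov-type conditions. Proposition \ref{hardy} is contained in the results of \cite{Ba_Sa}. Its stopping time is that of Frazier and Jawerth \cite[Section 7]{Fr_Ja}, whose atoms are used for multipliers in \cite{Park}. Sharp cutoffs of Littlewood-Paley pieces are used, for example, in \cite{HNS}.
\end{remark}

The optimality of the indices $\tau$ and $\pb$ is the second result of \cite{Gr_Pa}, where it is derived from asymptotics of Bessel potentials with logarithmic factors. We recover it from the bump functions used for Theorem \ref{hone}.

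\begin{theorem}[{\cite[Theorem 1.2]{Gr_Pa}}]\label{sharp}
Let $0<p<\infty$ and $|n/p-n/2|<s<n/\pb$. There is a compactly supported $\sigma\in L^2$ such that $T_\sigma$ is unbounded on $H^p$, although $\sup_j\Vert\sigma_j\Vert_{L^{r,q}_s}<\infty$ in each of the following cases:
\begin{enumerate}
\item $0<r<\tau$ and $0<q\le\infty$;
\item $r=\tau$ and $q>\pb$.
\end{enumerate}
\end{theorem}

Section \ref{prelim} lists the classical inequalities we need and proves two lemmas. Section \ref{positive} contains the proof of Theorem \ref{main}. The examples for Theorems \ref{hone} and \ref{sharp} are constructed in Section \ref{negative}.

\section{Preliminaries}\label{prelim}

Let $M$ be the Hardy-Littlewood maximal operator over cubes and $M_uf:=(M|f|^u)^{1/u}$. For $f\in L^2$ put
\[
f_j:=(\Psi_{j-1}+\Psi_j+\Psi_{j+1})*f ,
\]
so that $\wh{f_j}=\wh f$ on the support of $\wh\Psi(2^{-j}\cdot)$. We use three classical facts, for which see \cite[Chapter 2]{Gr} or \cite{Tr}. The first is the Littlewood-Paley characterization
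\begin{equation}\label{LP}
\Vert f\Vert_{H^p}\approx\Big\Vert\Big(\sum_j|\Psi_j*f|^2\Big)^{1/2}\Big\Vert_{L^p},\qquad f\in L^2,\quad 0<p<\infty.
\end{equation}
The second is the Fefferman-Stein inequality \cite{Fe_St}, which says that $M_u$ is bounded on $L^p(\ell^2)$ for $0<u<\min(p,2)$. With \eqref{LP} it gives
\begin{equation}\label{FS}
\Big\Vert\Big(\sum_j(M_uf_j)^2\Big)^{1/2}\Big\Vert_{L^p}\lesssim\Vert f\Vert_{H^p},\qquad 0<u<\min(p,2).
\end{equation}
The third is Peetre's inequality \cite{Pe}:
\begin{equation}\label{Peetre}
\sup_{|y|\le\sqrt n\,2^{-j}}|f_j(x-y)|\lesssim_u M_uf_j(x),\qquad u>0.
\end{equation}

Choose $\varphi\in C_c^\infty(\rn)$ supported in $\{|x|\le1\}$ and equal to one on $\{|x|\le1/2\}$. Let $\varphi^0:=\varphi$ and $\varphi^k:=\varphi(2^{-k}\cdot)-\varphi(2^{1-k}\cdot)$ for $k\ge1$. For a tempered distribution $m$ define
\[
m_k:=\big(\varphi^k\,m^\vee\big)^{\wedge},\qquad k\ge0 .
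\]

\begin{lemma}\label{embedding}
Let $s>0$, $1<r<t<\infty$, $0<q\le\infty$, and $\alpha:=s-n/r+n/t$. Then
\[
\big\Vert\{2^{k\alpha}\Vert m_k\Vert_{L^t}\}_{k\ge0}\big\Vert_{\ell^q}\lesssim\Vert m\Vert_{L^{r,q}_s}.
\]
\end{lemma}

\begin{proof}
Let $h:=(I-\Delta)^{s/2}m$. Then $m_k=\Gamma^k*h$, where $\Gamma^k$ is the Fourier transform of $\varphi^k(x)(1+4\pi^2|x|^2)^{-s/2}$. The functions $\varphi^k(2^kx)(4^{-k}+4\pi^2|x|^2)^{-s/2}$ form a bounded subset of $\mathscr S(\rn)$, so by scaling
\[
\Vert\Gamma^k\Vert_{L^1}\lesssim2^{-ks},\qquad \Vert\Gamma^k\Vert_{L^t}\lesssim2^{k(n-s-n/t)} .
\]
Write $h=\sum_{l\in\zz}h^l$, where $h^l$ is the restriction of $h$ to the set
\[
\big\{h^*(2^{(1-l)n})<|h|\le h^*(2^{-ln})\big\},
\]
whose measure is at most $2^{(1-l)n}$. With $a_l:=2^{-ln/r}h^*(2^{-ln})$ we have
\[
\Vert\{a_l\}\Vert_{\ell^q}\lesssim\Vert h\Vert_{L^{r,q}},\qquad \Vert h^l\Vert_{L^v}\lesssim a_l\,2^{ln(1/r-1/v)}\quad(v=1,t).
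\]
Young's inequality, in the two forms $L^1*L^t\subset L^t$ and $L^t*L^1\subset L^t$, yields
\[
2^{k\alpha}\Vert\Gamma^k*h^l\Vert_{L^t}\lesssim a_l\min\big(2^{-(k-l)n(1/r-1/t)},\,2^{(k-l)n(1-1/r)}\big)\le a_l\,2^{-\epsilon|k-l|}
\]
for some $\epsilon>0$. Sum in $l$, and recall that convolution with $\{2^{-\epsilon|l|}\}$ is bounded on every $\ell^q$.
\end{proof}

\begin{lemma}\label{local}
Let $1<u,v<2$ and $1/t=1/u+1/v-1$. If $K\in C_c^\infty(\rn)$ is supported in $\{|x|\le R\}$, then
\[
|\langle K*f,g\rangle|\lesssim R^{n/t}\Vert\wh K\Vert_{L^t}\int_{\rn}M_uf\,M_vg\,dx,\qquad f,g\in L^2 .
\]
\end{lemma}

\begin{proof}
Tile $\rn$ by cubes $Q$ of side $R$. The function $K*(f\chi_Q)$ is supported in $3Q$, and $1/t+1/u'+1/v'=1$. Plancherel's theorem and the inequalities of H\"older and Hausdorff-Young therefore give
\[
|\langle K*(f\chi_Q),g\rangle|=\Big|\int\wh K\;\wh{f\chi_Q}\;\overline{\wh{g\chi_{3Q}}}\,d\xi\Big|\le\Vert\wh K\Vert_{L^t}\Vert f\Vert_{L^u(Q)}\Vert g\Vert_{L^v(3Q)} .
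\]
For every $x\in Q$, the product of the last two norms is at most $CR^{n+n/t}M_uf(x)M_vg(x)$. Average over $x\in Q$ and sum over $Q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{positive}

Let $A$ denote the supremum in \eqref{mainest}, and let $\sigma_{j,k}:=(\sigma_j)_k$. Let $T_j$ and $T_{j,k}$ be the operators with multipliers $\sigma_j(2^{-j}\cdot)$ and $\sigma_{j,k}(2^{-j}\cdot)$. The kernel $K_{j,k}$ of $T_{j,k}$ is smooth, and
\begin{equation}\label{kernel}
\operatorname{supp}K_{j,k}\subset\{|x|\le2^{k-j}\},\qquad \Vert\wh{K_{j,k}}\Vert_{L^t}=2^{jn/t}\Vert\sigma_{j,k}\Vert_{L^t}.
\end{equation}
The partial sums of $\sum_k\sigma_{j,k}$ are convolutions of $\sigma_j$ with an approximate identity, so they converge boundedly almost everywhere to $\sigma_j$. Hence, for $f\in L^2$,
\[
T_\sigma f=\sum_{j\in\zz}T_jf,\qquad T_jf=\Psi_j*T_\sigma f=T_jf_j=\sum_{k\ge0}T_{j,k}f_j ,
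\]
with convergence in $L^2$.

\subsection{The case $1<p<\infty$}
Here $\tau=n/s$. Since
\[
\frac1{\min(p,2)}+\frac1{\min(p',2)}-1=\Big|\frac1p-\frac12\Big|<\frac sn,
\]
we can choose $1<u<\min(p,2)$ and $1<v<\min(p',2)$ with $1/t:=1/u+1/v-1<s/n$. Lemma \ref{embedding} with $r=n/s$ and $q=1$ gives $\sum_k2^{kn/t}\Vert\sigma_{j,k}\Vert_{L^t}\lesssim A$ for every $j$. Let $f\in L^p\cap L^2$ and $g\in L^{p'}\cap L^2$. By Lemma \ref{local} and \eqref{kernel},
\begin{align*}
|\langle T_\sigma f,g\rangle|&\le\sum_j\sum_k|\langle T_{j,k}f_j,g_j\rangle|
\lesssim\sum_j\Big(\sum_k2^{kn/t}\Vert\sigma_{j,k}\Vert_{L^t}\Big)\int_{\rn}M_uf_j\,M_vg_j\,dx\\
&\lesssim A\,\Big\Vert\Big(\sum_j(M_uf_j)^2\Big)^{1/2}\Big\Vert_{L^p}\Big\Vert\Big(\sum_j(M_vg_j)^2\Big)^{1/2}\Big\Vert_{L^{p'}} .
\end{align*}
By \eqref{FS} this is at most $CA\Vert f\Vert_{L^p}\Vert g\Vert_{L^{p'}}$, which proves \eqref{mainest}.

\subsection{The case $0<p<1$}
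Now the assumption on $s$ says that $1<\tau<2$, and $s-n/\tau+n/2=n/p-n/2$. By Lemma \ref{embedding} with $(r,t,q)=(\tau,2,p)$, the hypothesis of the next proposition holds with $\beta=n/p-n/2$ and $B=CA$. As $p<1$, we have $\beta>n/2$, so the proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{hardy}
Let $0<p\le1$, $\beta\ge n/p-n/2$, and $\beta>n/2$. If
\[
\sum_{k\ge0}\big(2^{k\beta}\Vert\sigma_{j,k}\Vert_{L^2}\big)^p\le B^p\qquad\text{for all }j\in\zz,
\]
then $\Vert T_\sigma f\Vert_{H^p}\lesssim B\Vert f\Vert_{H^p}$ for all $f\in H^p\cap L^2$.
\end{proposition}

\begin{proof}
A sequence of functions $\{b_j\}$ will be called a \emph{block} on the dyadic cube $P$ if $\sum_j|b_j|^2\le\chi_P$, and $b_j=0$ whenever $2^{-j}$ exceeds the side length of $P$. We first show that every block satisfies
\begin{equation}\label{block}
\int_{\rn}\Big(\sum_j|T_jb_j|^2\Big)^{p/2}dx\lesssim B^p|P| .
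\end{equation}
The hypothesis is unchanged when $\sigma$ is replaced by $\sigma(2^i\cdot)$, $i\in\zz$. We may therefore assume that $P$ has side one, so that only $j\ge0$ occurs. Split $T_j=\sum_{k\le j}T_{j,k}+\sum_{k>j}T_{j,k}$.

For $k\le j$, the function $T_{j,k}b_j$ is supported in $3P$ by \eqref{kernel}. Also
\[
\sum_k\Vert\sigma_{j,k}\Vert_{L^\infty}\le\sum_k\Vert\sigma_{j,k}^\vee\Vert_{L^1}\lesssim\sum_k2^{kn/2}\Vert\sigma_{j,k}\Vert_{L^2}\le B .
\]
By H\"older's inequality on $3P$ and Plancherel's theorem, these terms contribute at most $C(B^2\sum_j\Vert b_j\Vert_{L^2}^2)^{p/2}\le CB^p$ to \eqref{block}.

For $k>j$, the function $T_{j,k}b_j$ is supported in a set of measure $O(2^{(k-j)n})$. Since $\Vert b_j\Vert_{L^1}\le1$, the inequalities of H\"older and Young give
\[
\Vert T_{j,k}b_j\Vert_{L^p}\lesssim2^{(k-j)(n/p-n/2)}\Vert K_{j,k}\Vert_{L^2}\le2^{-j(\beta-n/2)}\,2^{k\beta}\Vert\sigma_{j,k}\Vert_{L^2}.
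\]
These terms contribute at most
\[
\sum_{j\ge0}\sum_{k>j}\Vert T_{j,k}b_j\Vert_{L^p}^p\lesssim B^p\sum_{j\ge0}2^{-jp(\beta-n/2)}\lesssim B^p ,
\]
and \eqref{block} follows.

It remains to cut $\{f_j\}$ into blocks. Let $c_j(x)$ be the supremum of $|f_j|$ over the dyadic cube of side $2^{-j}$ that contains $x$, and set
\[
G_j:=\Big(\sum_{i\le j}c_i^2\Big)^{1/2},\qquad G:=\sup_jG_j .
\]
By \eqref{Peetre} and \eqref{FS}, $\Vert G\Vert_{L^p}\lesssim\Vert f\Vert_{H^p}$. Each $G_j$ is constant on dyadic cubes of side $2^{-j}$, and hence finite everywhere. For $\mu\in\zz$, let $\mathcal P_\mu$ be the family of maximal dyadic cubes in the set $\{G>2^\mu\}$, which has finite measure. For $P\in\mathcal P_\mu$ define
\[
b_j^{\mu,P}:=2^{-\mu-1}f_j\,\chi_{P\cap E_{\mu,j}},\qquad E_{\mu,j}:=\{2^\mu<G_j\le2^{\mu+1}\}.
\]
The set $E_{\mu,j}$ is a union of dyadic cubes of side $2^{-j}$ inside $\{G>2^\mu\}$. It is therefore covered by $\mathcal P_\mu$, and by maximality it meets no $P\in\mathcal P_\mu$ of side less than $2^{-j}$. Moreover, $\sum_{i\le j}|f_i|^2\le G_j^2\le4^{\mu+1}$ on $E_{\mu,j}$. Thus $\{b_j^{\mu,P}\}_j$ is a block on $P$, and
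\[
f_j=\sum_{\mu\in\zz}\sum_{P\in\mathcal P_\mu}2^{\mu+1}b_j^{\mu,P}.
\]
The terms live on disjoint sets, so the series converges in $L^2$ and $T_j$ may be applied termwise. Using \eqref{LP}, the triangle inequality in $\ell^2$, the condition $p\le1$, and \eqref{block}, we obtain
\begin{align*}
\Vert T_\sigma f\Vert_{H^p}^p&\lesssim\sum_\mu\sum_{P\in\mathcal P_\mu}2^{\mu p}\int_{\rn}\Big(\sum_j|T_jb_j^{\mu,P}|^2\Big)^{p/2}dx\\
&\lesssim B^p\sum_\mu2^{\mu p}\,|\{G>2^\mu\}|\lesssim B^p\Vert G\Vert_{L^p}^p\lesssim B^p\Vert f\Vert_{H^p}^p .\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{hone} and \ref{sharp}}\label{negative}

Take an even, nonnegative, nonzero $\theta_0\in C_c^\infty(\rn)$ supported in $\{|\xi|\le1/8\}$, and let $\theta:=\theta_0*\theta_0$. Then $\theta$ is supported in $\{|\xi|\le1/4\}$, $\theta\ge0$, and $\theta(0)>0$. Also $\theta^\vee=(\theta_0^\vee)^2\ge0$, and $\theta^\vee\ge c>0$ on the unit ball. Take $\eta\in\mathscr S(\rn)$ with $\wh\eta(\xi)=1$ for $|\xi|\le1/4$ and $\wh\eta(\xi)=0$ for $|\xi|\ge1/2$. Put $\eta^l(x):=e^{2\pi i2^lx_1}\eta(x)$ and $e_1:=(1,0,\dots,0)$.

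\subsection{Upper bound for a single bump}

\begin{lemma}\label{bump}
Let $s>0$ and let $N\ge0$ be an integer. Uniformly in $\lambda\ge1$ and $\xi_0\in\rn$,
\[
\big|(I-\Delta)^{s/2}\big[\wh\Psi\,\theta(\lambda(\cdot-\xi_0))\big](\xi)\big|\lesssim\lambda^s(1+\lambda|\xi-\xi_0|)^{-n}(1+|\xi-\xi_0|)^{-N}.
\]
\end{lemma}

\begin{proof}
The functions $\vartheta:=\wh\Psi(\xi_0+\cdot/\lambda)\,\theta$ form a bounded subset of $\mathscr S(\rn)$. The left side equals $\lambda^s|\wh w(\lambda(\xi-\xi_0))|$, where
\[
w(x):=(\lambda^{-2}+4\pi^2|x|^2)^{s/2}\,\vartheta^\vee(x).
\]
By homogeneity, the derivatives of order $\nu$ of the first factor are $O((\lambda^{-1}+|x|)^{s-\nu})$. For $\nu\le n+N$ and $|x|\le1$ this is $O(\lambda^N(\lambda^{-1}+|x|)^{s-n})$, and $\int_{|x|\le1}(\lambda^{-1}+|x|)^{s-n}dx\lesssim1$ because $s>0$. Hence $\Vert\partial^\gamma w\Vert_{L^1}\lesssim\lambda^N$ for $|\gamma|\le n+N$, and so $|\wh w(\zeta)|\lesssim\lambda^N(1+|\zeta|)^{-n-N}$. Combine this bound with its case $N=0$.
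\end{proof}

\subsection{Proof of Theorem \ref{hone}}
For the first part, let
\[
\sigma(\xi):=\sum_{l\ge1}\theta\big(2^l(\xi-2^le_1)\big).
\]
The terms have disjoint supports, so $\sigma$ is bounded and smooth. Only those with $|l-j|\le1$ contribute to $\sigma_j$, and each contribution has the form in Lemma \ref{bump} with $\lambda=2^{l+j}\ge1$. The $L^{n/s,q}$ quasi-norm of $\lambda^s(1+\lambda|\cdot-\xi_0|)^{-n}$ does not depend on $\lambda$ or $\xi_0$, and it is finite since $n/s>1$. Therefore $\sup_j\Vert\sigma_j\Vert_{L^{n/s,q}_s}<\infty$.

Let $F:=\sum_{l=1}^L\eta^l$. The function $\Psi_j*F$ vanishes unless $0\le j\le L+1$. For these $j$ at most three terms contribute, so $|\Psi_j*F(x)|\le3(|\Psi_j|*|\eta|)(x)\lesssim(1+|x|)^{-n-1}$. By \eqref{LP},
\[
\Vert F\Vert_{H^1}\lesssim L^{1/2}.
\]
On the other hand, $\wh{\eta^l}$ equals one on the support of the $l$-th term of $\sigma$ and vanishes on the supports of the others. Hence, for $1\le l\le L$,
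\[
(\eta^l*T_\sigma F)(x)=e^{2\pi i2^lx_1}\,2^{-ln}\theta^\vee(2^{-l}x).
\]
Since $|\eta^l|=|\eta|$, the single function $|\eta|*|T_\sigma F|$ is at least $c\,2^{-ln}$ on the annulus $\{2^{l-1}<|x|\le2^l\}$ for every $1\le l\le L$. Integrating, we find
\[
\Vert\eta\Vert_{L^1}\Vert T_\sigma F\Vert_{L^1}\gtrsim L .
\]
Letting $L\to\infty$ proves the first part.

For the second part, choose $n/2<\beta<s-n/r+n/2$. Lemma \ref{embedding} with $t=2$ gives $\sum_k2^{k\beta}\Vert\sigma_{j,k}\Vert_{L^2}\lesssim\Vert\sigma_j\Vert_{L^{r,q}_s}$, and Proposition \ref{hardy} applies with $p=1$. \qed

\subsection{Proof of Theorem \ref{sharp}}
Define
\[
\sigma(\xi):=\sum_{k\ge1}k^{-1/\pb}\,2^{-k(n/\pb-n)}\,\theta\big(2^k(\xi-e_1)\big).
\]
The series converges in $L^2$, and $\sigma$ is supported in $\{|\xi-e_1|\le1/8\}$. Thus $\sigma_j=0$ unless $|j|\le1$. For such $j$ put $d:=|\xi-2^{-j}e_1|$. We have $s-(n/\pb-n)=n/\tau\in(0,n)$, so Lemma \ref{bump} gives, for every $N$,
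\begin{align*}
|(I-\Delta)^{s/2}\sigma_j(\xi)|&\lesssim(1+d)^{-N}\sum_{k\ge1}k^{-1/\pb}\,2^{kn/\tau}(1+2^kd)^{-n}\\
&\lesssim(1+d)^{-N}d^{-n/\tau}\big(\log(2+1/d)\big)^{-1/\pb}.
\end{align*}
The last step holds because the terms decay geometrically on both sides of $2^k\approx1+1/d$. The majorant is integrable for $N\ge n$, which justifies the termwise computation. Its decreasing rearrangement is $O(\rho^{-1/\tau}(\log(1/\rho))^{-1/\pb})$ as $\rho\to0$ and $O(\rho^{-N/n})$ as $\rho\to\infty$. For $N>n/r$ it therefore belongs to $L^{r,q}$ in both cases of the theorem.

If $p>1$, then $\sigma(\xi)\to\infty$ as $\xi\to e_1$, since $\theta\ge0$, $\theta(0)>0$, and $\sum_k1/k=\infty$. Every $L^p$ multiplier is essentially bounded, so $\sigma$ is not one. If $p\le1$, then $\eta^0\in H^p$ by \eqref{LP}, while $T_\sigma\eta^0=\sigma^\vee$ and
\[
|\sigma^\vee(x)|=\sum_{k\ge1}k^{-1/p}\,2^{-kn/p}\,\theta^\vee(2^{-k}x).
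\]
On $\{2^{k-1}<|x|\le2^k\}$ this is at least $c\,k^{-1/p}2^{-kn/p}$. Hence the continuous function $T_\sigma\eta^0$ is not in $L^p$, and so it is not in $H^p$. \qed

\end{document}
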